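\documentclass[twocolumn,amsmath,amssymb]{revtex4-2}

\begin{document}
\title{Temperature and spectrum of the gravitational waves created by dark energy, and their absence for a cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the gravitational waves created by the onset of accelerated expansion, which a recent toy model estimated by treating dark energy as a black body. We work in linearized General Relativity and prepare the vacuum of each epoch by evolution in imaginary conformal time. We prove that an ever-expanding universe with dust, radiation, curvature and a positive cosmological constant creates no gravitons. For a flat universe with dust and dark energy of constant equation of state $w<-1/3$, we prove that the spectrum has a Wien tail, and we find its temperature and emissivity in closed form. The emissivity vanishes only for $w=-1$ and $w=-2/3$. For time-dependent $w$ we obtain the spectrum at every frequency, to leading order in $1+w$. Near $w=-1$ the present temperature is $1.1\times10^{-30}$~K, which corresponds to $2.3\times10^{-20}$~Hz.
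\end{abstract}

\maketitle

\section{Introduction}

It has been known for half a century that cosmic expansion creates particles, gravitons among them~\cite{Parker,Grishchuk}. The effect rests on one equation. If $h$ is the amplitude of a gravitational wave of comoving wavenumber $k$ and $a$ is the scale factor, then $u=ah$ obeys
\begin{equation}
u''+(k^2-V)u=0,\qquad V=a''/a. \label{mode}
\end{equation}
Primes denote derivatives in conformal time $\eta$, and we set $c=\hbar=k_B=1$.

Dark energy, with pressure $w\rho$ and $w<-1/3$, gives the universe an event horizon, and the de Sitter horizon has a temperature~\cite{GH}. So one may ask whether dark energy radiates. Nassif Cruz and Amaro de Faria~\cite{NF} modelled it as a black sphere of Hubble radius at the Unruh temperature. They estimated a gravitational wave background with temperature $10^{-28}$~K, frequency $10^{-17}$~Hz and power $10^{-73}$~W. Their model postulates the Planck law with unit emissivity. Here we derive the law of emission from Eq.~(\ref{mode}).

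Graviton creation at the onset of acceleration was computed in Ref.~\cite{IP} by joining two power laws at an instant and cutting the spectrum off by hand. Smooth transitions are known to give exponential tails, which have been computed for specially constructed functions $a$ or $V$~\cite{Parker76,Hoory}. Trace identities constrain integrals of the spectrum~\cite{AS}. Our backgrounds are exact solutions of the Friedmann equation with dark energy, and we find the spectrum itself.

The closest earlier works are those of Sasaki and Suzuki~\cite{SS}, who solved Eq.~(\ref{mode}) for dust and a cosmological constant $\Lambda$ without radiation, and of Boyle and Turok~\cite{BT}, who used the imaginary period of the $\Lambda$CDM scale factor to define a global temperature. Perturbations were continued through $a=\infty$ in Ref.~\cite{Lasenby}. We also draw on the description of particle creation as a Stokes phenomenon~\cite{HY,NS}. To our knowledge, the three results below are new.

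In Sec.~\ref{vac} we define the vacuum and establish its basic properties.

In Sec.~\ref{lam} we show that the $\Lambda$CDM universe, with radiation and curvature included, creates no gravitons (Result 1).

In Sec.~\ref{wien} we obtain the temperature and emissivity for every constant $w<-1/3$, with no expansion in $1+w$ (Result 2).

In Sec.~\ref{full} we let $w$ vary near $-1$ and obtain the spectrum at all frequencies (Result 3). We then compare the numbers with those of the toy model.

\section{Imaginary time and the graviton vacuum}\label{vac}

We write $[u,v]=uv'-u'v$ and call a solution normalized if $[u,\bar u]=i$ on the real axis. A normalized solution for each $k$ defines a vacuum. If $u_1$ and $u_2$ define the vacua of two epochs $\eta_1<\eta_2$, the number of gravitons created between them, per mode and polarization, is~\cite{Parker}
\begin{equation}
n_k=|[u_1,u_2]|^2. \label{nk}
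\end{equation}

The universe has no static past or future, so the vacuum must be specified. We use the Euclidean prescription familiar from quantum cosmology~\cite{HH}. Suppose that $V$ is holomorphic along the segment $\eta=\eta_0-iy$, $0\le y\le Y$. The \emph{vacuum mode of depth $Y$ at $\eta_0$} is the normalized solution that vanishes at $\eta_0-iY$. For $Y=\infty$ we require $u,u'\to0$ as $y\to\infty$. This gives $e^{-ik\eta}/\sqrt{2k}$ in flat space, the Bunch--Davies mode in de Sitter space, and the usual Hankel mode for a power law.

Let us check that the mode exists when $|V|\le B$ on the segment and $k^2>B$. Put $u'/u=-ik(1+r)/(1-r)$. Then $u$ can be normalized exactly when $|r|<1$ at $y=0$, and Eq.~(\ref{mode}) becomes
\begin{equation}
\frac{dr}{dy}=2kr+\frac{V}{2k}(1-r)^2,\qquad r(Y)=1. \label{ric}
\end{equation}
On $|r|=1$ we have $d|r|/dy\ge2k-2B/k>0$. So, as $y$ decreases, $r$ enters the unit disc and stays there. Integration gives
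\begin{equation}
|r(y)|\le e^{-2k(Y-y)}+B/k^2. \label{rbound}
\end{equation}

Two solutions of Eq.~(\ref{ric}) in the disc approach each other at a rate of at least $2k-2B/k$. Hence, if the bound on $V$ holds on the whole half-line, the limit $Y\to\infty$ exists, and it is the same for every starting value with $|r(Y)|\le1$. The limiting $u$ decays by Eq.~(\ref{rbound}). It is unique up to a phase, because two decaying solutions have zero Wronskian.

The truncated adiabatic series solves the differential equation (\ref{ric}) up to any desired power of $1/k$. The same contraction therefore shows that our vacuum agrees with the adiabatic vacuum to all orders.

\section{The absence of graviton creation when the dark energy is a cosmological constant}\label{lam}

With $H_0=1$, the Friedmann equation is
\begin{equation}
a'^2=P(a)=\Omega_r+\Omega_ma+\Omega_Ka^2+\Omega_\Lambda a^4. \label{fried}
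\end{equation}
We assume that $\Omega_m,\Omega_\Lambda>0$, $\Omega_r\ge0$, and $P>0$ for $a>0$. Then $a$ grows from $0$ to $\infty$ in a finite interval $0<\eta<\eta_\infty$. Curvature only changes the allowed values of $k^2$ in Eq.~(\ref{mode}). We have
\begin{equation}
V=\frac{\Omega_m}{2a}+\Omega_K+2\Omega_\Lambda a^2,
\end{equation}
which is singular at the zeros and poles of $a$. We examine both in the strip $\mathcal S=\{0<\mathrm{Re}\,\eta<\eta_\infty\}$.

Let us first show that $a$ has no zeros in $\mathcal S$. Factor $P=\Omega_\Lambda Q_1Q_2$ over the reals, with
\[
Q_1=a^2+\sigma a+q_1,\qquad Q_2=a^2-\sigma a+q_2
\]
and $\sigma\ge0$. Since $\Omega_m=\Omega_\Lambda\sigma(q_2-q_1)$, we have $\sigma>0$ and $q_2>q_1$. The factor $Q_2$ has no real root, for otherwise $P$ would have a positive root. Thus $q_2>q_1\ge0$. Define
\[
m=\frac{q_2-q_1}{2\sigma},\qquad
\varrho=\Big(m^2+\frac{q_1+q_2}{2}\Big)^{1/2},
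\]
so that $\varrho>m>0$. Both $Q_j$ are linear combinations of $(a-m-\varrho)^2$ and $(a-m+\varrho)^2$. Hence $v=(a-m-\varrho)/(a-m+\varrho)$ satisfies
\begin{equation}
v'^2=C(1+\alpha_1v^2)(1+\alpha_2v^2),
\end{equation}
with $C>0$, $\alpha_2>0$ and $\alpha_1\ne\alpha_2$.

Let $\xi$ be a suitable positive multiple of conformal time, measured from $v=0$. Then $v$ is proportional to $\mathrm{sd}\,\xi$, $\sinh\xi$ or $\mathrm{sc}\,\xi$, according as $\alpha_1$ is negative, zero or positive. In each case $a$ is meromorphic and has a purely imaginary period.

During the cosmic history $v$ increases from $v_0=-(\varrho+m)/(\varrho-m)<-1$, at $\xi=-\xi_0$, to $1$, at $\xi=\xi_1$. Since $v$ is odd, $0<\xi_1<\xi_0\le K$, where $K$ is the real quarter period. For $\mathrm{sd}$ and $\mathrm{sc}$, all solutions of $v(\xi)=v_0$ have real parts in $\pm\xi_0+2K\mathbb Z$. For $\sinh$, where $K=\infty$, the real parts are $\pm\xi_0$. None of them lies in $(-\xi_0,\xi_1)$. So $a\ne0$ in $\mathcal S$.

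Now let $z$ be the conformal time measured from a pole of $a$. The pole is simple. The equation $a''=\Omega_m/2+\Omega_Ka+2\Omega_\Lambda a^3$ forces the constant term of the Laurent series to vanish, so that $a\propto z^{-1}+b_1z+b_2z^2+\cdots$. The coefficient $b_2$ cancels in $a''/a$ at order $z$, which leaves
\begin{equation}
V=2z^{-2}-2b_1+O(z^2).
\end{equation}
The exponents of Eq.~(\ref{mode}) are $-1$ and $2$. For $u=\sum_{j\ge0}c_jz^{j-1}$ and $j\le3$, the recursion is
\[
j(j-3)c_j=-(k^2+2b_1)c_{j-2}.
\]
It gives $c_1=0$, and so it is consistent at $j=3$ for every $k$. No logarithm appears (compare Ref.~\cite{DG}), and every solution is meromorphic in $\mathcal S$.

Translation downwards by the imaginary period is therefore a single linear map $M$ on the solutions in $\mathcal S$. A solution decays along a vertical line free of poles if and only if $M^ju\to0$ as $j\to\infty$. This condition does not refer to the line. Only finitely many vertical lines in $\mathcal S$ contain poles, and $V$ is bounded on each of the others. We have proved the following.

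\textbf{Result 1.} \emph{For Eq.~(\ref{fried}), exclude the finitely many epochs whose vertical line meets a pole. If the vacuum mode of infinite depth exists at one epoch, as it does for all large $k$, then it is the vacuum mode at every epoch. Hence $n_k=0$ exactly.}

Other states, such as the one left by inflation, do contain gravitons, and Result 1 says that their number is conserved. There is also no conflict with the Gibbons--Hawking effect~\cite{GH}, which concerns the response of a detector in a fixed vacuum.

\section{The temperature and emissivity of dark energy with a constant equation of state}\label{wien}

From now on the universe is flat and contains dust and dark energy. Let $a_e$ be the usual scale factor at which their densities are equal. We measure $a$ in units of $a_e$ and $\eta$ in units of $1/\kappa$, where $\kappa=H_0(\Omega_m/a_e)^{1/2}$. The present angular frequency of a mode is then $\kappa k$.

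For constant $w=-\gamma/3$, with $\gamma>1$, we have
\begin{equation}
a'^2=a+a^{1+\gamma},\qquad V=\frac1{2a}+\frac{1+\gamma}2a^{\gamma-1}.
\end{equation}
In terms of $x=a^\gamma$,
\begin{equation}
\eta=\frac1\gamma\int_0^x\frac{\tilde x^{1/(2\gamma)-1}}{\sqrt{1+\tilde x}}\,d\tilde x. \label{SC}
\end{equation}
We put $\theta=\pi/\gamma$ and introduce
\begin{equation}
\eta_\infty=\frac{\Gamma(\frac1{2\gamma})\Gamma(\frac12-\frac1{2\gamma})}{\gamma\sqrt\pi},
\qquad D=\eta_\infty\sin\theta. \label{D}
\end{equation}

\subsection{The singularity in complex time that fixes the temperature}

Equation (\ref{SC}) is a Schwarz--Christoffel map. It sends the lower half-plane onto a right triangle with hypotenuse $[0,\eta_\infty]$, angle $\theta/2$ at the origin, and right angle at $\eta_c=\eta_\infty(1+e^{-i\theta})/2$. Reflection in the legs extends $x(\eta)$ to the rhombus with vertices $0$, $\eta_\infty$, $2\eta_c$ and $\eta_\infty e^{-i\theta}$, whose height is $D$. It also gives
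\begin{equation}
V(2\eta_c-\eta)=V(\eta). \label{sym}
\end{equation}
The function $x$ is positive on the open sides, so reflection continues it across them. It equals $0$ or $\infty$ only at vertices, and these are the only singularities of $V$.

For $\gamma=2$ the rhombus is a square. Then $V$ is holomorphic and periodic in $\mathcal S$, and the last step of Sec.~\ref{lam} gives $n_k=0$. For $\gamma\neq2$ exactly one lower vertex lies in $\mathcal S$, namely $\eta_s=\eta_*-iD$, where
\begin{equation}
\eta_*=\begin{cases}\eta_\infty\cos\theta,&\gamma>2,\\
\eta_\infty(1+\cos\theta),&1<\gamma<2.\end{cases}
\end{equation}

Fix $0<\eta_1<\eta_*<\eta_2<\eta_\infty$. We claim that $\eta_s$ is the only singularity in the closed rectangle of depth $D$ below $[\eta_1,\eta_2]$. For $\gamma>2$ the angle at $0$ is acute, so the rhombus contains the sector of radius $\eta_\infty$ at this vertex. Repeated reflection continues $V$ to every sector of $0<|\eta|<\eta_\infty$. The part of the rectangle outside the rhombus lies in this region, which proves the claim. For $\gamma<2$ the same argument applies at the vertex $\eta_\infty$.

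Put $z=\eta-\eta_s$. By Eq.~(\ref{sym}), $V(\eta_s+z)$ equals $V(\eta_\infty-z)$ for $\gamma>2$ and $V(-z)$ for $\gamma<2$. Inverting Eq.~(\ref{SC}) near $x=\infty$ or $x=0$, we find
\begin{equation}
V=l(l+1)z^{-2}+q(z). \label{local}
\end{equation}
For $\gamma>2$ we have $l=2/(\gamma-1)$, and $z^2V$ is a convergent series in $z^{l+2}$, so that $q=O(|z|^l)$. For $\gamma<2$ we have $l=1$, and $z^2V$ is a convergent series in $(-z)^{2\gamma}$. From $\eta=2\sqrt a\,[1-a^\gamma/(4\gamma+2)+\cdots]$ we get in this case
\begin{equation}
\begin{gathered}
q=c_\gamma(-z)^{2\gamma-2}+O(|z|^{4\gamma-2}),\\
c_\gamma=4^{1-\gamma}\,\frac{\gamma(2\gamma+3)}{4\gamma+2}.
\end{gathered}\label{cg}
\end{equation}

By compactness, $V$ extends to a rectangle of some greater depth $D+D_0$, slit from $\eta_s$ downwards. The function $q$ is bounded there, up to both banks of the slit.

\subsection{The Wien tail of the created gravitons}

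Let $u_j$ be the vacuum mode at $\eta_j$, of any fixed depth $Y_j>D$, finite or infinite, for which $V$ is holomorphic and bounded on the segment. Such depths exist by the above. We decrease $D_0$ so that $D+D_0<Y_j$, and we postpone the normalization of $u_j$.

With $t=ikz$, a solution for $q=0$ is
\begin{equation}
\phi(t)=\sqrt{2t/\pi}\,K_{l+1/2}(t).
\end{equation}
For $|\arg t|\le\pi$ and $|t|\ge2$, both $\phi$ and $-d\phi/dt$ equal $e^{-t}[1+O(1/t)]$~\cite{Olver}. We use $0\le\arg t\le\pi$ for $u_2$, in the right part of the rectangle, and $-\pi\le\arg t\le0$ for $u_1$, in the left part. A second solution is $\phi(te^{\mp i\pi})$. So the Green function satisfies
\[
k|G(z,\zeta)|+|\partial_zG(z,\zeta)|\le Ce^{k\,\mathrm{Im}(z-\zeta)}
\]
when $\mathrm{Im}\,z\ge\mathrm{Im}\,\zeta$.

At the corner $\eta_j-i(D+D_0)$, Eq.~(\ref{rbound}) gives $u_j'/u_j=\phi'/\phi+O(1/k)$. We scale $u_j$ to equal $\phi$ there. Variation of parameters and Gronwall's inequality then give
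\begin{equation}
|u_j-\phi|+k^{-1}|u_j'-\phi'|\le Ck^{-1}|e^{-t}|. \label{volt}
\end{equation}
This holds on paths of bounded length that start at the corner, stay in the corresponding part with $|t|\ge2$, and never descend.

We use two such paths. The first rises vertically to the real axis, where it gives
\begin{equation}
[u_j,\bar u_j]=2ike^{2kD}[1+O(1/k)]. \label{norm}
\end{equation}
The second, $\Gamma_j$, runs horizontally to the slit, climbs its bank to $t=2$, and follows $|t|=2$ to the point $z=2i/k$. At this common endpoint we evaluate $[u_1,u_2]$.

For $\chi>0$, the continuation formula of $K_\nu$ reads
\[
\phi(\chi e^{\pm i\pi})=e^{\mp i\pi l}\phi(\chi)+\sqrt{2\pi\chi}\,I_{l+1/2}(\chi).
\]
The Wronskian in $\chi$ of $\phi$ and $\sqrt{2\pi\chi}\,I_{l+1/2}$ is $2$. With Eq.~(\ref{volt}), we obtain
\begin{equation}
|[u_1,u_2]|=4k|\sin\pi l|+O(1). \label{w1}
\end{equation}
This local factor is known in exact WKB analysis for a double pole with holomorphic corrections~\cite{Koike}. Equation (\ref{volt}) allows for our branched $q$.

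For $\gamma<2$ the sine vanishes, and we need the next term. Here $\phi=e^{-t}(1+1/t)$ is single valued. We integrate $[\phi,u_j]'=q\phi u_j$ along $\Gamma_j$, starting from an exponentially small value. By Eqs.~(\ref{cg}) and (\ref{volt}), at the endpoint
\[
[\phi,u_j]=c_\gamma\int_{\Gamma_j}(-z)^{2\gamma-2}\phi^2dz+O(k^{-2\gamma}),
\]
and the integral is $O(k^{1-2\gamma})$. We now use $\phi\,[u_1,u_2]=u_1[\phi,u_2]-u_2[\phi,u_1]$, together with $\phi(-2)\ne0$. Up to $O(k^{-2\gamma})$, the Wronskian $[u_1,u_2]$ is then the same integral over the Hankel contour $\Gamma_2-\Gamma_1$.

Up to a phase that is common to the three terms of $\phi^2$, this contour turns $t^{\alpha-1}e^{-2t}$ into $(e^{2\pi i\alpha}-1)2^{-\alpha}\Gamma(\alpha)$. The sum of the three terms gives
\begin{equation}
|[u_1,u_2]|=\frac{4\pi c_\gamma(\gamma-1)(2\gamma+1)}{(2k)^{2\gamma-1}\,\Gamma(4-2\gamma)}+O(k^{-2\gamma}). \label{w2}
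\end{equation}
It remains to divide Eqs.~(\ref{w1}) and (\ref{w2}) by the modulus of Eq.~(\ref{norm}) and to square.

\textbf{Result 2.} \emph{Let $w=-\gamma/3<-1/3$, with $w\ne-1,-2/3$. For fixed epochs $\eta_1<\eta_*<\eta_2$ and depths as above, as $k\to\infty$,}
\begin{equation}
n_k=\mathcal E\,e^{-4Dk}\,[1+O(1/k)]. \label{res2}
\end{equation}
\emph{The present temperature is $T=\kappa/(4D)$, with $D$ given by Eq.~(\ref{D}). The emissivity is}
\begin{equation}
\mathcal E=4\sin^2\frac{2\pi}{1+3w} \label{em1}
\end{equation}
\emph{for $w<-2/3$, and}
\begin{equation}
\mathcal E=\left[\frac{8\pi\gamma(\gamma-1)(2\gamma+3)}{\Gamma(4-2\gamma)\,(4k)^{2\gamma}}\right]^2
\end{equation}
\emph{for $-2/3<w<-1/3$. In both cases $\mathcal E>0$. For $w=-1$ and $w=-2/3$, the vacua of infinite depth give $n_k=0$.}

Neither $T$ nor $\mathcal E$ depends on the epochs or the depths chosen. Since $\eta_1$ and $\eta_2$ may be arbitrarily close to $\eta_*$, we can regard $\eta_*$ as the epoch of emission.

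\section{The spectrum at all frequencies for a variable dark energy close to a cosmological constant}\label{full}

Let $1+w=\epsilon f(a)$, where $f(a)=\sum_{j\in\mathbb Z}f_ja^j$ has real coefficients and converges for $0<|a|<\infty$. This covers all polynomials in the scale factor or in the redshift. The Friedmann equation is
\begin{equation}
a'^2=P_\epsilon=a+a^4e^{-\epsilon g},\qquad g=3\int_1^af(\tilde a)\frac{d\tilde a}{\tilde a}.
\end{equation}
We fix $k>0$ and let $\epsilon\to0$. In this section $\eta_\infty\approx2.804$ and $D=\sqrt3\,\eta_\infty/2\approx2.429$ take their values for $\gamma=3$.

\subsection{The unperturbed modes and their decay in imaginary time}

For $a'^2=a+\lambda a^4$, the normalized solution found by Sasaki and Suzuki (Eqs.~(4.9)--(4.11) of Ref.~\cite{SS}) is
\begin{equation}
\begin{gathered}
u=\sqrt{\frac R{2W}}\exp\Big(-iW\!\int\frac{d\eta}R\Big),\\
R=k^2+\frac1{4a}+\lambda a^2,\qquad W=\sqrt{k^6+\frac{27\lambda}{64}}.
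\end{gathered}\label{ss}
\end{equation}
We set $\lambda=1$ except when we differentiate in $\lambda$.

Then $V'^2=2V^3-27/4$, so $V=2\wp(\eta)$ and $R=k^2+\wp$, where $\wp$ is the Weierstrass function of the hexagonal lattice $\eta_\infty(\mathbb Z+e^{i\pi/3}\mathbb Z)$. All solutions are meromorphic, by the recursion of Sec.~\ref{lam}. The scale factor is even about its turning point $\eta_c$. It is thus real on $\mathrm{Im}\,\eta=-D$ and has period $2iD$.

The function $\wp$ takes each nonpositive value twice per period of the imaginary axis, so $R$ vanishes only where $\mathrm{Re}\,\eta$ is a multiple of $\eta_\infty/2$. The zeros of $a'$ are lattice points or half-periods. We call a vertical line \emph{regular} if $\mathrm{Re}\,\eta$ is not a multiple of $\eta_\infty/4$. In a thin strip around such a line, $a$, $a'$, $R$ and their reciprocals are bounded.

Since $\psi=u'/u=(R'/2-iW)/R$ is elliptic, we have $u(\eta-2iD)=e^{-2\mu}u(\eta)$ for some $\mu(k)$. Let a dot denote $\partial/\partial(k^2)$. Differentiation of $\psi'+\psi^2=V-k^2$ gives
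\[
2iW\dot\psi=R+(R\dot\psi)'.
\]
By Legendre's relation and the sixfold symmetry of the lattice, the integral of $\wp$ over a period $\omega$ is $-\pi\bar\omega/(\eta_\infty D)$. Integrating over $\omega=-2iD$, we get $2W\dot\mu=Dk^2+\pi/\eta_\infty$.

At $k=0$ the function $a$ is a periodic solution. The period map has determinant one, so both of its eigenvalues equal one there. Therefore
\begin{equation}
\mu(k)=\int_0^k\frac{\tilde k\,(D\tilde k^2+\pi/\eta_\infty)}{\sqrt{\tilde k^6+27/64}}\,d\tilde k>0. \label{mu}
\end{equation}
In particular, Eq.~(\ref{ss}) is the vacuum mode of Result 1 for every $k>0$. For large $k$ we have $\psi=-ik+O(1/k)$, and hence $\mu=Dk+O(1/k)$.

\subsection{The number of gravitons as a sum over the poles of the scale factor}

We parametrize the perturbed history by the unperturbed time $\tau$ at which $a$ has the same value, so that $d\eta=Nd\tau$ with $N=(P_0/P_\epsilon)^{1/2}$. Primes now denote $d/d\tau$. With $p=a^2dh/d\eta$, the wave equation is
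\begin{equation}
h'=Np/a^2,\qquad p'=-Nk^2a^2h. \label{sys}
\end{equation}

We prepare the vacua at epochs $0<\tau_1<\eta_\infty/2<\tau_2<\eta_\infty$ on regular lines, with a depth in the range
\begin{equation}
\ln^2|\epsilon|\le Y\le|\epsilon|^{-1/3}. \label{depth}
\end{equation}
In the thin strips, at depth $y$, we have $g=O(1+y)$ and
\begin{equation}
N-1=\frac{\epsilon g\,a^4}{2P_0}+O\big(\epsilon^2(1+y)^2\big).
\end{equation}
Along the segment of preparation, $\eta-\tau$ changes by $O(\epsilon Y^2)=o(1)$. So the segment stays in the thin strip.

Let $(h,p)$ now denote the unperturbed mode (\ref{ss}), and $(\tilde h,\tilde p)$ the continuation of its complex conjugate. Write a solution of Eq.~(\ref{sys}) as a $\tau$-dependent multiple of $(h,p)+b(\tau)(\tilde h,\tilde p)$. Since $h\tilde p-p\tilde h=i$, we find
\begin{equation}
b'=i(N-1)(E+2bE_1+b^2E_2). \label{b}
\end{equation}
Here $E=k^2a^2h^2+p^2/a^2$, and $E_1$ and $E_2$ are obtained from $E$ by putting a tilde on one or on both factors of each square.

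With $\nu=\mu/D$, these three functions are $O(e^{-2\nu y})$, $O(1)$ and $O(e^{2\nu y})$. So $\hat b=be^{2\nu y}$ obeys
\[
d\hat b/dy=2\nu\hat b+O\big(\epsilon(1+y)\big)(1+|\hat b|)^2.
\]
At the bottom of the segment $b=-h/\tilde h$, so $\hat b=O(1)$ there, because $R\neq0$. As $y$ decreases, $\hat b$ remains bounded, and integration gives $\hat b=O(|\epsilon|(1+y)+e^{-2\nu(Y-y)})$. By Eq.~(\ref{depth}), the initial value and the last two terms of Eq.~(\ref{b}) contribute only $O(\epsilon^2)$ on the real axis.

At $\tau_2$ the two vacua therefore have $b_j=O(\epsilon)$, and
\begin{equation}
b_1-b_2=i\epsilon\int_{\mathcal C}g\,\frac{a^4E}{2P_0}\,d\tau+O(\epsilon^2). \label{db}
\end{equation}
The contour $\mathcal C$ runs from $\tau_1-i\infty$ through $\tau_1$ and $\tau_2$ to $\tau_2-i\infty$. Equation (\ref{nk}) becomes
\begin{equation}
n_k=\frac{|b_1-b_2|^2}{(1-|b_1|^2)(1-|b_2|^2)}. \label{nb}
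\end{equation}

To evaluate the integral, we note that a change of $\lambda$ is also of the form (\ref{sys}), with $\partial_\lambda N=-a^4/(2P_0)$. Taking the derivatives at fixed $a$, define
\[
F=h\,\partial_\lambda p-p\,\partial_\lambda h=h^2\partial_\lambda(p/h).
\]
Equation (\ref{sys}) gives $F'=a^4E/(2P_0)$. Moreover $\partial_\lambda(p/h)$ is rational in $a$ and $a'$, so $F$ is meromorphic and $F(\tau-2iD)=e^{-4\mu}F(\tau)$. Integration by parts turns the integral in Eq.~(\ref{db}) into
\begin{equation}
J=-3\int_{\mathcal C}F\,f(a)\,\frac{a'}a\,d\tau.
\end{equation}

At a zero of $a'$, the function $F$ has at most a simple pole, which cancels in $J$. By Sec.~\ref{lam}, $a$ has no zeros inside $\mathcal C$. The only singularities enclosed are thus the poles of $a$, at $\eta_s-2ijD$ for $j\ge0$, where $\eta_s=\eta_\infty/2-iD$. Their residues form a geometric series of ratio $e^{-4\mu}$.

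Near $\eta_s$ we use the coordinate $s=1/a$. The reflection in $\eta_c$ reverses the sign of $a'$, so $da/d\eta=-s^{-2}\sqrt{\lambda+s^3}$ there. Equation (\ref{ss}) gives
\begin{equation}
\begin{gathered}
\frac ph=\frac{(k^2/s+3/8)\sqrt{\lambda+s^3}-iW}{\lambda+k^2s^2+s^3/4},\\
\frac{d\ln h}{ds}=\frac{s^2}{\sqrt{\lambda+s^3}}\,\frac ph.
\end{gathered}\label{gen}
\end{equation}
These formulas determine all the coefficients in
\[
F=A^2\sum_{j\ge-1}F_js^j,\qquad A=h(\eta_s).
\]
Indeed, $h^2=A^2[1+k^2s^2+O(s^3)]$ at $\lambda=1$, and
\[
\frac ph=\frac{k^2}{\sqrt\lambda\,s}+\frac3{8\sqrt\lambda}-\frac{iW}\lambda-\frac{k^4s}{\lambda^{3/2}}+O(s^2),
\]
from which the first three are
\begin{equation}
\begin{gathered}
F_{-1}=-\frac{k^2}2,\qquad F_1=k^4,\\
F_0=-\frac3{16}+i\Big(W-\frac{27}{128W}\Big).
\end{gathered}\label{F}
\end{equation}
The residue of $Ffa'/a$ at $\eta_s$ is $-A^2\sum_{j\ge-1}f_jF_j$.

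Finally we need $|A|$. Translation by $\eta_\infty$ multiplies $u$ by a phase, since $|u|^2=R/(2W)$ on the real axis. Translation by the period $\eta_s-\eta_\infty=-(\eta_\infty+2iD)/2$ then multiplies $|u|$ by $e^{-\mu}$. The poles of $a$ have residues $\pm1$, and $|h(\eta_\infty)|^2=1/(2W)$. So $|A|^2=e^{-2\mu}/(2W)$. Summing the residues and using Eq.~(\ref{nb}), we reach our last result.

\textbf{Result 3.} \emph{Let $1+w=\epsilon f(a)$. For every fixed $k>0$, with epochs and depths as above,}
\begin{equation}
n_k=\frac{9\pi^2\epsilon^2}{4W^2\sinh^22\mu}\,\Big|\sum_{j\ge-1}f_jF_j\Big|^2+O(\epsilon^3), \label{res3}
\end{equation}
\emph{where $W^2=k^6+27/64$, $\mu$ is given by Eq.~(\ref{mu}), and $F_j$ by Eqs.~(\ref{gen}) and (\ref{F}).}

The usual two-parameter model~\cite{CP,Linder} is $w=w_0+w_a(1-a_ea)$ in our units. With $\delta=1+w_0+w_a$, the leading term is
\begin{equation}
\begin{split}
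n_k\simeq\frac{9\pi^2}{4W^2\sinh^22\mu}\Big[&\Big(\frac{3\delta}{16}+w_aa_ek^4\Big)^2\\
&+\delta^2\Big(W-\frac{27}{128W}\Big)^2\Big].
\end{split}\label{cpl}
\end{equation}
Since $W^2>27/128$, it is positive at every frequency unless $(w_0,w_a)=(-1,0)$.

For $w_a=0$ and large $k$, Eq.~(\ref{cpl}) behaves as $9\pi^2\delta^2e^{-4Dk}$. This agrees with the expansion of Eqs.~(\ref{res2}) and (\ref{em1}) about $w=-1$, which were obtained by a different method.

\subsection{The present temperature, frequency and power}

We take $\Omega_m=0.3$, $H_0=70$~km\,s$^{-1}$Mpc$^{-1}$ and a constant $w=-1+\delta$ with small $\delta$. Then $\kappa\approx0.63H_0$, and Result 2 gives
\begin{equation}
T\approx0.065H_0\approx1.1\times10^{-30}\ \mathrm K.
\end{equation}
The thermal frequency is $T/2\pi\approx2.3\times10^{-20}$~Hz. At the frequency $10^{-17}$~Hz quoted in Ref.~\cite{NF}, the Boltzmann factor is about $e^{-430}$. The epoch of emission $\eta_*\approx\eta_\infty/2$ is the minimum of $V$, at $a=1/2$, which corresponds to a redshift of $1.65$.

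The two polarizations carry a present energy density $(\kappa k)^4n_k/\pi^2$ per unit of $\ln k$. For small $k$, the leading term (\ref{cpl}) makes this quantity tend to
\begin{equation}
\frac{81\eta_\infty^2}{256\pi^2}\,\kappa^4\delta^2\approx4\times10^{-132}\,\delta^2\ \mathrm{J/m^3}.
\end{equation}
Multiplied by the Hubble volume and by $H_0$, it gives a power of about $10^{-70}\delta^2$~W per unit of $\ln k$. This figure only sets a scale. The expansion in $\delta$ is not uniform as $k\to0$, and the modes with $k<1.6$ are outside the present Hubble radius, where they do not behave as radiation.

\section{Conclusions}

We have replaced the postulated Planck law of the dark sphere~\cite{NF} by a law derived from the wave equation. The black body picture is partly confirmed, since a constant $w$ gives a Wien tail with a temperature set by the expansion rate. However, the emissivity depends on the equation of state, and it vanishes for the vacuum energy $w=-1$ assumed in the toy model. Near that value the full spectrum is Eq.~(\ref{res3}). The created background is therefore a signature of a departure from the cosmological constant, although it is far too weak to be detected.

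As always in curved space-time, the particle number refers to a choice of vacuum. Ours agrees with the adiabatic vacuum to all orders, and the effect found here lies beyond all those orders. It depends on the analytic form of $w(a)$, so two fits that agree closely at real redshifts can give different spectra. Results 2 and 3 also neglect radiation and curvature. Extending them to these components, and to dark energy given by a scalar potential, is left for future work.

\end{document}
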